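\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{txfonts}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\begin{center}
\begin{large}
Log-aesthetic Curves as Solutions of Euler's Problem\\ in Similarity Geometry\\[5mm]
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the log-aesthetic curves and the quasi aesthetic curves under the constraints which Euler
imposed on elasticae, namely fixed endpoints, end tangents and length. The known variational
principle in similarity geometry yields only critical points and leaves the endpoints free. We show
that no local integral energy involving at most two derivatives of the curvature can serve for
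Euler's problem, but that a similarity invariant energy of minimax type does. For every slope
$\alpha$ and every turning angle up to $2\pi$, its critical points are exactly the quasi aesthetic
curves, and each of them is the unique global minimizer for its data. The minimizer exists for all
admissible data if and only if $0\le\alpha\le1$, and we determine the solvable region for the other
slopes. The same method characterizes the log-aesthetic curves and solves the $G^2$ Hermite problem.
\end{abstract}

\section{Introduction}
This paper is concerned with two families of plane curves in CAGD, the \emph{log-aesthetic curves}
(LAC) and the \emph{quasi aesthetic curves} (qAC), and with the sense in which they are optimal.
Euler \cite{Euler} obtained the elasticae by minimizing the bending energy among the curves of given
length, endpoints and end tangents. Inoguchi, Kajiwara, Miura, Sato, Schief and Shimizu
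\cite{IKMSSS} proposed LAC and qAC as the counterpart of the elasticae in similarity geometry. They
proved that the qAC of slope $\alpha\ne1$ are critical points of a \emph{fairing energy} when the
turning angle and the ratio of the end curvatures are preserved. A detailed account and a discrete
version were given in \cite{IJKMS}. This principle does not fix the endpoints, and it says nothing
about minimality, or about existence and uniqueness for given data.

Here we characterize LAC and qAC with the endpoints fixed. We first show that a local integral
energy involving the curvature and its first two derivatives cannot do this under Euler's
constraints (Theorem \ref{thm:obstruction}). We then introduce the similarity invariant
\emph{minimax fairing energy} $\esssup|u'-(\alpha-1)u^2|$, where $u$ is the similarity curvature.
For every real $\alpha$ and every turning angle up to $2\pi$, a convex arc is critical under Euler's
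constraints if and only if it is a qAC of slope $\alpha$, and it is then the unique global minimizer
(Theorem \ref{thm:main}). A first order energy characterizes LAC in the same way. If the end
curvatures are also prescribed, the minimizers are splines with an explicitly bounded number of LAC
or qAC pieces. Finally, we determine exactly for which data Euler's problem has a solution (Theorem
\ref{thm:existence}). It has one for all admissible data precisely when $0\le\alpha\le1$.

\section{Elasticae and Euler's problem}\label{sec:data}
We begin by fixing the boundary value problems to be studied. In Euler's problem one minimizes
$\int\kappa^2\,ds$, where $\kappa$ is the curvature and $s$ is the arc length, while the endpoints,
the end tangents and the length are held fixed. Similarity geometry uses the turning angle
$\theta=\int\kappa\,ds$ as the parameter, and hence deals with curves of nonvanishing curvature. We
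identify $\mathbb R^2$ with $\mathbb C$. Up to a Euclidean isometry, such a curve is written as
\begin{equation}\label{eqn:arc}
\gamma(\theta)=\int_0^\theta q(t)e^{it}\,dt,\qquad 0\le\theta\le\Theta,
\end{equation}
where the curvature radius $q=1/\kappa$ is continuous and positive on the closed interval
$[0,\Theta]$. We call $\gamma$ a \emph{convex arc}, and put $v=\log q$ and $'=d/d\theta$. The end
tangents are determined by $\Theta$, and the chord and the length are
\begin{equation}
\Delta=\int_0^\Theta q\,e^{i\theta}\,d\theta,\qquad \ell=\int_0^\Theta q\,d\theta .
\end{equation}

Boundary data of \emph{type $(d,m)$}, where $d\in\{2,3\}$ and $m\in\{0,1,2\}$, consist of the
following.
\begin{itemize}
\item For $d=2$, an angle $0<\Theta<\pi$ and the vector $\mu=\Delta$. For $d=3$, an angle
$0<\Theta\le2\pi$ and the vector $\mu=(\Delta,\ell)$.
\item For $m\ge1$, the values of $v,\dots,v^{(m-1)}$ at both ends.
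\end{itemize}
Thus type $(2,m)$ means $G^{m+1}$ Hermite data, and type $(3,m)$ adds the length. We call type
$(3,0)$ \emph{Euler data}. Once $\Theta$ is fixed, there are
\begin{equation}
n=d+2m
\end{equation}
real conditions. Prescribing $\mu$ amounts to prescribing $\int q\tau\,d\theta$ for all $\tau$ in
\[
\mathcal T_2=\operatorname{span}\{\cos\theta,\sin\theta\}\qquad\text{or}\qquad
\mathcal T_3=\operatorname{span}\{1,\cos\theta,\sin\theta\},
\]
respectively.

Let $\mathcal K_d$ be the interior of the closed convex cone generated by the vectors $e^{i\theta}$
(for $d=2$) or $(e^{i\theta},1)$ (for $d=3$), $0\le\theta\le\Theta$. Explicitly,
\begin{equation}\label{eqn:cone}
\mathcal K_2=\{0<\arg\Delta<\Theta\},\qquad
\mathcal K_3=\Bigl\{|\Delta|<\ell,\ \ \operatorname{Re}(e^{-i\Theta/2}\Delta)>\ell\cos\frac\Theta2\Bigr\}.
\end{equation}
Adding to $q$ small combinations of $d$ suitable smooth functions with compact support in
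$(0,\Theta)$, we can move $\mu$ through a whole neighbourhood. Hence $\mu\in\mathcal K_d$ for every
convex arc. Conversely, the vectors $\mu$ of the smooth arcs with given end values form an open set,
which is convex because the end conditions are affine in $q$. This set is dense in $\mathcal K_d$,
since every positive measure on $[0,\Theta]$ is a weak limit of such measures $q\,d\theta$. It
therefore equals $\mathcal K_d$. So the data are realized by a convex arc if and only if
$\mu\in\mathcal K_d$, and in this case we call them \emph{admissible}.

\section{Log-aesthetic curves and the fairing energy}
An LAC of slope $\alpha$ is a curve for which $q^\alpha$, or $\log q$ if $\alpha=0$, is an affine
function of $s$ \cite{Miura}. The slopes $\alpha=-1,0,1,2$ give the clothoid, the Nielsen spiral,
the logarithmic spiral and the circle involute. The construction of LAC from $G^1$ data was studied
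by Yoshida and Saito \cite{YS}. Meek et al.\ \cite{Meek} proved existence and uniqueness for
$\alpha<0$ under restrictions on the angles. For $G^2$ data, splines of three LAC segments were
proposed in \cite{MSGU}, and \cite{IJKMS} reports from experience that LAC splines can be generated
for most such data. A Euclidean variational formulation, based on the length of the graph of
$q^\alpha$ over $s$, is found in \cite{MSAUG}.

The basic invariant in similarity geometry is the \emph{similarity curvature} $u=-q'/q=-v'$. We
write $a=\alpha-1$ throughout, and introduce
\begin{equation}\label{eqn:R}
R_1=q^au,\qquad R_2=u'-au^2=q^{-a}R_1'.
\end{equation}
We have $R_1=-\alpha^{-1}\,d(q^\alpha)/ds$, or $R_1=-d(\log q)/ds$ if $\alpha=0$. So $\gamma$ is an
LAC of slope $\alpha$ if and only if $R_1$ is constant. It is a qAC of slope $\alpha$ if and only if
it satisfies the Riccati equation $R_2=c$ with a constant $c$ \cite{SS1,SS2}. For $a\ne0$ this is a
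stationary Burgers equation for $au$ \cite{IKMSSS}, and the function $w=q^a$ satisfies, on any
convex arc,
\begin{equation}\label{eqn:w}
w'=-aR_1,\qquad w''=-aR_2\,w .
\end{equation}

The fairing energy of \cite{IKMSSS,IJKMS} is
\begin{equation}\label{eqn:F}
\mathcal F^{\lambda,a}(\gamma)=\frac12\int_0^\Theta
\left\{a^2u^2+\lambda\left(\frac{q(0)\,q(\Theta)}{q^2}\right)^a\right\}d\theta .
\end{equation}
For $a\neq0$, its critical points with $\Theta$ and $q(\Theta)/q(0)$ fixed satisfy
$au'=\lambda\,(q(0)q(\Theta)/q^2)^a$, and hence are qAC. The chord $\Delta$ is not constrained, and
for $\alpha=1$ the energy is constant. Moreover, a qAC with $au'<0$ requires $\lambda<0$, and then
\eqref{eqn:F} is unbounded below. This is seen by replacing $v$ by
$v-(\nu/a)\sin(\pi\theta/\Theta)$ and letting $\nu\to+\infty$. Thus a minimum principle for all qAC
needs a different energy.

\section{Integral energies under Euler's constraints}
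Let us examine whether some integral $\int L\,d\theta$ can play the role of the bending energy. We
allow $L$ to be any smooth function of $\theta$, the position $\gamma$, and $v,v',v''$. No
invariance is assumed, so in this section arcs are smooth and have arbitrary initial point and
direction. Suppose that every qAC of slope $\alpha$ with $\Theta\le2\pi$ is a critical point under
Euler's constraints.

We use the support function $h$, defined by $\gamma=(h'-ih)e^{i\theta}$, so that $q=h+h''$. The
constraints are affine in $h$. They say that $\delta h=\delta h'=0$ at both ends and
$\int\delta h\,d\theta=0$. We regard $L$ as a function of $(\theta,h,h',v,v',v'')$ and write $D$ for
the total derivative. The first variation has the form
\[
\int\Lambda\,\delta h\,d\theta+\bigl[(L_{v'}-DL_{v''})\,\delta v+L_{v''}\,\delta v'\bigr].
\]
The end values of $\delta v$ and $\delta v'$ are free. Hence $\Lambda$ is constant along each qAC,
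and both boundary coefficients vanish at its ends. Since $c$ is arbitrary, every point
$(\theta,h,h',v,v',v'')$ is the initial point of a qAC. It follows that $L_{v''}\equiv0$, and then
$L_{v'}\equiv0$.

We may thus write $L=L(\theta,h,h',q)$. Put
\[
P=L_q,\qquad A=P_v=qL_{qq},\qquad D_0=\partial_\theta+h'\partial_h+(q-h)\partial_{h'} .
\]
Using $\partial_vD_0P=D_0A+qP_{h'}$, we find
\begin{equation}\label{eqn:EL}
\Lambda=L_h-DL_{h'}+D^2P+P=Av''+A_v(v')^2+2(D_0A)\,v'+B,
\end{equation}
where $B=L_h-D_0L_{h'}+D_0^2P+P$ depends only on $(\theta,h,h',v)$. Along a qAC we have
$v'''=-2av'v''$, and after this substitution $D\Lambda=0$ is a polynomial identity in $v'$ and
$v''$. The coefficients of $v'v''$, $(v')^3$, $v''$, $v'$ and $1$ give, in this order,
\[
3A_v=2aA,\qquad A_{vv}=0,\qquad D_0A=0,\qquad 2D_0^2A+B_v=0,\qquad D_0B=0 .
\]
The first two equations imply $A_v=0$, whether or not $a=0$. The next two imply $B_v=0$. A function
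of $(\theta,h,h')$ annihilated by $D_0$ is constant, as one sees from the coefficient of $q$ and
then from that of $h'$. So $A$ and $B$ are constants.

Now $L$ equals $A(q\log q-q)$ plus an affine function of $q$, and therefore $B$ equals $A\log q$
plus a polynomial in $q$. This forces $A=0$. By \eqref{eqn:EL}, $\Lambda$ equals the constant $B$ on
\emph{every} arc. The first variation then vanishes along the segment joining any two support
functions with the same Euler data. We have proved the following.

\begin{thm}\label{thm:obstruction}
Let $\alpha\in\mathbb R$, and let $L$ be a smooth function of the position, the tangent direction,
and the curvature and its first two derivatives. If every qAC of slope $\alpha$ with $\Theta\le2\pi$
is a critical point of $\int L\,d\theta$ for fixed endpoints, end tangents and length, then
$\int L\,d\theta$ takes the same value on all smooth convex arcs satisfying the same constraints.
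\end{thm}

With one more derivative one could integrate the square of the defining equation $R_2'=0$, but this
would only restate the definition. We shall instead keep the order and replace the integral by a
maximum.

\section{Comparison of convex arcs}
From now on we fix $\alpha\in\mathbb R$, an order $r\in\{1,2\}$, and admissible data of type $(d,m)$
with
\begin{equation}\label{eqn:range}
m\le r<n,\qquad N:=n-r\ge1 .
\end{equation}
Let $\mathcal C_r$ be the set of arcs \eqref{eqn:arc} with these data and with
$v\in W^{r,\infty}(0,\Theta)$, that is, with $v^{(r-1)}$ Lipschitz. We compare the members of
$\mathcal C_r$ by counting sign changes, a classical technique in the theory of Tchebycheff systems
\cite{KS} and in proofs of the four vertex theorem.

For subsets of $[0,\Theta]$, we write $E<E'$ if every point of $E$ precedes every point of $E'$. For
$f\in L^\infty(0,\Theta)$, let $Z(f)$ be the supremum of the numbers $k$ for which there are sets
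$E_0<\dots<E_k$ of positive measure on which $f$ is alternately positive and negative, starting with
either sign. We put $Z(0)=-1$. Then $Z(f)\le k$ if and only if $[0,\Theta]$ can be divided into at
most $k+1$ intervals on each of which $f\ge0$ a.e.\ or $f\le0$ a.e.

We need two facts. First, let $g\not\equiv0$ and $\omega>0$ be continuous. Then
\begin{equation}\label{eqn:cheb}
\int_0^\Theta\omega g\tau\,d\theta=0\ \text{ for all }\tau\in\mathcal T_d
\quad\Longrightarrow\quad Z(g)\ge d .
\end{equation}
Indeed, suppose that $g$ changes sign only at $\theta_1,\dots,\theta_k$ with $k<d$, and put
$\theta_j=0$ for $k<j<d$. Take $\tau=\sin(\theta-\theta_1)$ if $d=2$, and
$\tau=\sin\frac{\theta-\theta_1}2\sin\frac{\theta-\theta_2}2$ if $d=3$. By the bound on $\Theta$,
each factor has the sign of $\theta-\theta_j$ in $(0,\Theta)$. So $g\tau$ has one sign and is not
identically zero, which is a contradiction.

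Second, a Lipschitz function $f\not\equiv0$ satisfies
\begin{equation}\label{eqn:rolle}
Z(f')\ge Z(f)-1,\qquad\text{and}\qquad Z(f')\ge Z(f)+1\ \text{ if } f(0)=f(\Theta)=0 .
\end{equation}
For if $f$ alternates in sign at $t_0<\dots<t_k$, then $f'$ has the sign of $f(t_j)$ on a subset of
$(t_{j-1},t_j)$ of positive measure. If $f$ vanishes at both ends, the intervals $(0,t_0)$ and
$(t_k,\Theta)$ contribute two further alternations.

Now let $\gamma$ and $\tilde\gamma$ be distinct members of $\mathcal C_r$, and put $g=v-\tilde v$.
The differences of $q$, $R_1$ and $R_2$ factorize exactly:
\begin{equation}\label{eqn:factor}
q-\tilde q=\omega g,\qquad R_1-\tilde R_1=-(p_1g)',\qquad R_2-\tilde R_2=-\frac1{p_2}(p_2g')',
\end{equation}
with the positive Lipschitz weights
\[
\omega=\int_0^1e^{\tilde v+xg}\,dx,\qquad p_1=\int_0^1e^{a(\tilde v+xg)}\,dx,\qquad
p_2=(q\tilde q)^a .
\]
The second identity follows from $R_1=-(\int_0^ve^{ay}dy)'$, and the third from
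$p_2'/p_2=-a(u+\tilde u)$. Since the two arcs have the same $\mu$, \eqref{eqn:cheb} gives
$Z(g)\ge d$. We now apply \eqref{eqn:rolle} $r$ times, to $p_1g$ if $r=1$, and to $g$ and $p_2g'$ if
$r=2$. In the first $m$ applications the function vanishes at both ends. We obtain at least
$d+m-(r-m)=N$ sign changes.

The same count applies to infinitesimal variations $g=\delta v$. Let $X$ be the space of all
$g\in W^{r,\infty}$ such that $\int qg\tau\,d\theta=0$ for all $\tau\in\mathcal T_d$ and
$g,\dots,g^{(m-1)}$ vanish at both ends. The variation of $R_r$ is
\begin{equation}\label{eqn:lin}
\mathcal Lg=-(q^ag)'\quad(r=1),\qquad \mathcal Lg=-q^{-2a}(q^{2a}g')'\quad(r=2),
\end{equation}
which has the form \eqref{eqn:factor}. We record both conclusions.

\begin{prop}\label{prop:comparison}
Any two distinct arcs in $\mathcal C_r$ satisfy $Z(R_r-\tilde R_r)\ge N$. At any
$\gamma\in\mathcal C_r$, every nonzero $g\in X$ satisfies $Z(\mathcal Lg)\ge N$.
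\end{prop}

\section{Minimax fairing energy in similarity geometry}
We define the \emph{minimax fairing energies} of slope $\alpha$ by
\begin{equation}\label{eqn:E}
\mathcal E_1(\gamma)=\esssup_{[0,\Theta]}|q^au|,\qquad
\mathcal E_2(\gamma)=\esssup_{[0,\Theta]}|u'-au^2| .
\end{equation}
The energy $\mathcal E_2$ is invariant under similarity transformations and contains no parameter
other than the slope. The energy $\mathcal E_1$ becomes invariant after multiplication by
$|\Delta|^{-a}$ (for $d=2$) or $\ell^{-a}$ (for $d=3$), and this factor is constant on
$\mathcal C_1$.

The map $v\mapsto R_r$ is smooth from $W^{r,\infty}$ to $L^\infty$, and the norm is convex. Hence
$\mathcal E_r$ has a one-sided derivative along every $C^1$ path in $W^{r,\infty}$. We call
$\gamma\in\mathcal C_r$ a \emph{critical point} if this derivative is nonnegative at $\gamma$ for
every such path in $\mathcal C_r$ starting from $\gamma$. Local minimizers are critical points.

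We call $\gamma$ a \emph{perfect spline of order $r$ with $k$ pieces} if $[0,\Theta]$ is divided
into $k$ intervals on which $R_r$ is alternately equal to $K$ and $-K$, for some constant $K$. The
pieces are LAC of slope $\alpha$ joined with $G^2$ continuity if $r=1$, and qAC of slope $\alpha$
joined with $G^3$ continuity if $r=2$. A perfect spline with one piece is simply an LAC or a qAC.

Suppose first that $\gamma\in\mathcal C_r$ is a perfect spline with at most $N$ pieces, and that
$\tilde\gamma\in\mathcal C_r$ satisfies $\mathcal E_r(\tilde\gamma)\le\mathcal E_r(\gamma)$. On each
piece, $R_r-\tilde R_r$ is nonnegative a.e.\ or nonpositive a.e. Hence $Z(R_r-\tilde R_r)\le N-1$,
and Proposition \ref{prop:comparison} gives $\tilde\gamma=\gamma$. So $\gamma$ is the unique global
minimizer.

Suppose next that $\gamma\in\mathcal C_r$ is not a perfect spline with at most $N$ pieces. We
construct a variation which lowers the energy. Write $R=R_r$ and $K=\mathcal E_r(\gamma)$, so that
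$K>0$. There are sets $E_0<\dots<E_N$ of positive measure, alternating signs $e_j=\pm1$, and a
number $\eta>0$ such that
\begin{equation}\label{eqn:room}
e_jR\le K-\eta\quad\text{on }E_j,\qquad j=0,\dots,N .
\end{equation}
Indeed, if $|R|<K$ on a set of positive measure, then $|R|\le K-\eta$ on such a set for some
$\eta>0$, and we cut that set into $N+1$ consecutive parts. Otherwise $|R|=K$ a.e., and $Z(R)\ge N$
by assumption. In this case we choose the sets so that $e_jR=-K$ on $E_j$.

The $n$ conditions defining $X$ are linearly independent, so $X$ has codimension $n$ in
$W^{r,\infty}$. The operator $\mathcal L$ maps $W^{r,\infty}$ onto $L^\infty$ with an
$r$-dimensional kernel. By Proposition \ref{prop:comparison}, this kernel meets $X$ only in $0$.
Therefore $\mathcal LX$ has codimension $N$ in $L^\infty$.

Let $V$ be the $(N+1)$-dimensional space of the functions $\sum_jx_j\mathbf 1_{E_j}$. A nonzero
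element of $V\cap\mathcal LX$ has at least $N$ sign changes, so its coefficients $x_j$ are all
nonzero and alternate in sign. Consequently $V\cap\mathcal LX$ has dimension at most one. Comparing
with the codimension, we see that it has dimension exactly one and that $V+\mathcal LX=L^\infty$.
Choose $f\in V$ with $f-R\in\mathcal LX$. Adding to $f$ a large multiple of a generator of
$V\cap\mathcal LX$, we arrange that
\[
f-R=\mathcal Lg,\quad g\in X,\qquad\qquad e_jf>0\ \text{ on }E_j .
\]

Since the linearized constraints are independent, the implicit function theorem gives a smooth path
$v_\varepsilon=v+\varepsilon g+O(\varepsilon^2)$ in $\mathcal C_r$. Along this path, $R_r$ equals
$(1-\varepsilon)R+\varepsilon f+O(\varepsilon^2)$ in $L^\infty$. Outside the sets $E_j$ we have
$f=0$. On $E_j$, \eqref{eqn:room} gives for small $\varepsilon>0$
\[
-(1-\varepsilon)K\le e_j\{(1-\varepsilon)R+\varepsilon f\}
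\le(1-\varepsilon)(K-\eta)+\varepsilon\|f\|_\infty\le(1-\varepsilon)K .
\]
Hence $\mathcal E_r(\gamma_\varepsilon)\le(1-\varepsilon)K+O(\varepsilon^2)$, and $\gamma$ is not
critical. The two arguments together establish the main result.

\begin{thm}\label{thm:main}
Let $\alpha\in\mathbb R$ and $r\in\{1,2\}$, and let admissible data of type $(d,m)$ satisfy
\eqref{eqn:range}. For $\gamma\in\mathcal C_r$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\gamma$ is a critical point of $\mathcal E_r$.
\item[\rm(b)] $\gamma$ is a perfect spline of order $r$ with at most $d+2m-r$ pieces.
\item[\rm(c)] $\mathcal E_r(\gamma)<\mathcal E_r(\tilde\gamma)$ for every other
$\tilde\gamma\in\mathcal C_r$.
\end{enumerate}
In particular, for fixed endpoints, end tangents and length, with $\Theta\le2\pi$, the critical
points of $\mathcal E_2$ are exactly the qAC of slope $\alpha$. For fixed endpoints and end
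tangents, with $\Theta<\pi$, the critical points of $\mathcal E_1$ are exactly the LAC of slope
$\alpha$. In both cases there is at most one such curve for given data, and it is the unique global
minimizer.
\end{thm}

The bound on the number of pieces takes the following values.
\begin{center}
\begin{tabular}{l|cccccc}
data & $G^1$ & $G^1$, length & $G^2$ & $G^2$, length & $G^3$ & $G^3$, length\\ \hline
LAC pieces ($\mathcal E_1$) & 1 & 2 & 3 & 4 & -- & --\\
qAC pieces ($\mathcal E_2$) & -- & 1 & 2 & 3 & 4 & 5
\end{tabular}
\end{center}

\begin{rem}{\rm
The bound $2\pi$ cannot be raised for all slopes. Let $\alpha=1$, $\Theta=2\beta$ and
$\pi<\beta<5\pi/4$. For $\nu\ge0$, the arc with $q=\exp\{\nu(\theta-\beta)^2\}$ is a qAC with
$\mathcal E_2=2\nu$, and
\[
z(\nu)=e^{-i\beta}\frac{\Delta}{\ell}
=\int_0^\beta e^{\nu t^2}\cos t\,dt\Big/\int_0^\beta e^{\nu t^2}dt .
\]
We have $z(0)=\beta^{-1}\sin\beta>\cos\beta$. Since $\cos t<\cos\beta$ for $2\pi-\beta<t<\beta$,
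$z(\nu)$ tends to $\cos\beta$ from below as $\nu\to\infty$. So $z$ is not injective. After a
scaling, two qAC with different energies have the same endpoints, end tangents and length.}
\end{rem}

\begin{rem}{\rm
The model for Theorem \ref{thm:main} is the theorem that a perfect polynomial spline minimizes
$\|f^{(r)}\|_\infty$ under Hermite interpolation conditions \cite{Karlin,deBoor}, and we have
borrowed the terminology from it. In our problem both the energy and the constraints are nonlinear
in $v$, and global uniqueness comes from the identities \eqref{eqn:factor}. Moser \cite{Moser}
studied Euler's problem for $\|\kappa\|_\infty$. Kaya, Noakes and Schrader \cite{KNS} studied it for
$\|d\kappa/ds\|_\infty$, which is $\mathcal E_1$ with $\alpha=-1$. They do not assume convexity, and
show by optimal control that the minimizers are concatenations of clothoid arcs, circular arcs and
segments.}
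\end{rem}

\section{Solvability of the boundary value problems}
It remains to decide when the minimizer exists. Consider a sequence of arcs $\gamma_j$ with the same
$\Theta$ and the same $2m$ end values, such that
\begin{equation}\label{eqn:sequence}
\mathcal E_r(\gamma_j)\le K,\qquad \mu(\gamma_j)\to\mu\in\mathcal K_d .
\end{equation}
We pass to subsequences without further mention. The lengths $\ell_j$ are bounded above and away
from zero. For $d=2$ this follows from
$\ell\cos(\Theta/2)\le\operatorname{Re}(e^{-i\Theta/2}\Delta)\le\ell$. For $d=3$ we also have
\begin{equation}\label{eqn:noconc}
q_j\ \text{does not tend to $0$ locally uniformly in }(0,\Theta).
\end{equation}
Indeed, the function $\tau=\cos(\theta-\Theta/2)-\cos(\Theta/2)$ vanishes at both ends, while
$\int q_j\tau\,d\theta$ has a positive limit by \eqref{eqn:cone}.

We ask whether $v_j$ is bounded in $W^{r,\infty}$. If so, $v_j$ converges in $C^{r-1}$, and $R_r$
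converges weakly$^*$ in $L^\infty$. The limit arc then has the limit data, and its energy is at most
$\liminf\mathcal E_r(\gamma_j)$.

Let $r=1$ and $0\le\alpha\le1$. If $a=0$, then $|v_j'|\le K$, and the bounds on $\ell_j$ bound
$v_j$. If $-1\le a<0$, the functions $w_j=q_j^a$ are uniformly Lipschitz by \eqref{eqn:w}. They are
bounded, since otherwise $\ell_j\to0$. So they converge uniformly to a Lipschitz function $w\ge0$,
and $\int w^{1/a}d\theta<\infty$ by Fatou's lemma. As $1/a\le-1$, $w$ has no zero in $[0,\Theta]$.
Hence $v_j$ is bounded in $W^{1,\infty}$.

Let $r=2$. Note that $m=0$ implies $d=3$ by \eqref{eqn:range}. If $a=0$, then $|v_j''|\le K$, so
$v_j$ differs from an affine function by a bounded amount. Suppose that the slopes of these affine
functions are unbounded. If $m\ge1$, this contradicts the end values. If $m=0$, the bound on
$\ell_j$ forces $q_j\to0$ locally uniformly in $(0,\Theta)$, contrary to \eqref{eqn:noconc}. So the
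slopes are bounded, and the bounds on $\ell_j$ show that $v_j$ is bounded in $W^{2,\infty}$.

If $r=2$ and $a\ne0$, we write $q_j=\rho_jW_j^{1/a}$ with constants $\rho_j>0$ and $\max W_j=1$. By
\eqref{eqn:w} we have $|W_j''|\le|a|KW_j$. Hence $W_j$ converges in $C^1$ to a function $W\ge0$ with
$\max W=1$ and $|W''|\le|a|KW$. By Gronwall's inequality, $W$ has no double zero. So $W>0$ in
$(0,\Theta)$, and a zero at an end is simple. If $W>0$ on $[0,\Theta]$, then $\rho_j$ is bounded
above and away from zero, and $v_j$ is bounded in $W^{2,\infty}$. If $W$ vanishes at an end, there
are two cases.
\begin{enumerate}
\item[(A)] $-1\le a<0$. Fatou's lemma gives $\int W_j^{1/a}d\theta\to\infty$. Hence $\rho_j\to0$,
and $q_j\to0$ uniformly away from the zeros of $W$. For $m=0$ this contradicts \eqref{eqn:noconc}.
For $m\ge1$, in a fixed neighbourhood of a zero of $W$ the function $W_j$ increases away from that
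end, so $q_j$ is bounded there by its prescribed end value. Then $\ell_j\to0$, again a
contradiction. Thus this case does not occur.
\item[(B)] $a>0$ or $a<-1$, that is, $\alpha\notin[0,1]$. Since the zeros of $W$ are simple, we have
$C\min(\theta,\Theta-\theta)\le W_j\le1$ with $C>0$. By dominated convergence,
$W_j^{1/a}\to W^{1/a}$ in $L^1$. Hence $\rho_j\to\rho\in(0,\infty)$ and $q_j\to\rho W^{1/a}$ in
$L^1$. At a zero of $W$, $q_j$ tends to $0$ or $\infty$, which is possible only for $m=0$.
\end{enumerate}
Applying this to a minimizing sequence, we obtain a minimizer whenever $0\le\alpha\le1$, and for
every $\alpha$ when $r=2$ and $m\ge1$.

We now look more closely at Euler data with $r=2$. For $a\ne0$, let $S_c$ be the solution of
$S''=-acS$ with $S(0)=0$ and $S'(0)=1$. By Sturm's theorem, this equation has a solution which is
positive on $[0,\Theta]$ if and only if $ac<\pi^2/\Theta^2$. The qAC are then given by
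\[
q(\theta)^a=\frac{q(0)^aS_c(\Theta-\theta)+q(\Theta)^aS_c(\theta)}{S_c(\Theta)} .
\]
For $a=0$, $v$ is an arbitrary quadratic polynomial. In all cases the qAC are parametrized by the
connected open set
\[
\mathcal P=\{(v(0),v(\Theta),c)\in\mathbb R^3\mid ac<\pi^2/\Theta^2\},
\]
and their data define a real analytic map $\Phi:\mathcal P\to\mathcal K_3$. This map is injective by
Theorem \ref{thm:main}. A vector in the kernel of $d\Phi$ gives $g\in X$ with $\mathcal Lg=\delta c$
constant. Proposition \ref{prop:comparison} yields $g=0$, so that
$\delta v(0)=\delta v(\Theta)=\delta c=0$. Hence $\Phi$ is an analytic diffeomorphism onto a
connected open set $\Omega\subset\mathcal K_3$. We already know that $\Omega=\mathcal K_3$ if
$0\le\alpha\le1$.

For $\alpha\notin[0,1]$, let $\Gamma$ be the set of the vectors $(\Delta,\ell)$ of the degenerate
arcs
\begin{equation}\label{eqn:Gamma}
q=\rho\,S_c(\theta)^{1/a}\quad\text{and}\quad q=\rho\,S_c(\Theta-\theta)^{1/a},\qquad
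\rho>0,\quad ac\le\pi^2/\Theta^2 .
\end{equation}
These functions are integrable, and are continuous and positive in $(0,\Theta)$. So $\Gamma$ is a
nonempty subset of $\mathcal K_3$, by the perturbation used in Section \ref{sec:data}.

Let $\mu_j\in\Omega$ tend to $\mu\in\mathcal K_3$. The same perturbation, applied to one smooth arc
with data $\mu$, gives arcs with data $\mu_j$ and uniformly bounded $\mathcal E_2$. Since the qAC
are minimizers, their constants $c_j$ are bounded. Thus \eqref{eqn:sequence} holds for these qAC,
and we may assume $c_j\to c$. Either they converge to a qAC, and $\mu\in\Omega$, or case (B) occurs
with $W''=-acW$, and $\mu\in\Gamma$.

On the other hand, $\Gamma$ is disjoint from $\Omega$. By symmetry it suffices to treat the first
family in \eqref{eqn:Gamma}. Choose $c_j\to c$ with $ac_j<\pi^2/\Theta^2$, and put
\[
q_j=\rho\,\{S_{c_j}(\theta)+j^{-1}S_{c_j}(\Theta-\theta)\}^{1/a}.
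\]
As in (B), the data of these qAC converge to the given point of $\Gamma$, whereas
$|v_j(0)|\to\infty$. Since $\Phi^{-1}$ is continuous on the open set $\Omega$, that point is not in
$\Omega$. Therefore $\Omega$ is open, closed and connected in $\mathcal K_3\setminus\Gamma$, and is
one of its components.

Finally, consider $G^1$ data with $r=1$ and $\alpha\notin[0,1]$. By \eqref{eqn:w}, the LAC are given
up to scaling by $q^a=(1-x)\theta+x(\Theta-\theta)$ with $0<x<1$. The function $x\mapsto\arg\Delta$
is injective by Theorem \ref{thm:main}, and it extends continuously to $[0,1]$ by dominated
convergence. Its range is thus the open interval between its values at $x=0$ and $x=1$, which are
symmetric about $\Theta/2$. We collect these results in the following theorem.

\begin{thm}\label{thm:existence}
Let the data be admissible and satisfy \eqref{eqn:range}.
\begin{enumerate}
\item[\rm(1)] The minimizer of $\mathcal E_r$ exists if $0\le\alpha\le1$. It also exists for every
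$\alpha\in\mathbb R$ if $r=2$ and $m\ge1$.
\item[\rm(2)] All admissible Euler data are matched by a qAC of slope $\alpha$ if and only if
$0\le\alpha\le1$. For any other slope, the qAC, and hence a critical point of $\mathcal E_2$, exists
if and only if $(\Delta,\ell)$ lies in the component of $\mathcal K_3\setminus\Gamma$ which contains
the data of the circular arcs. For every slope, the qAC depends real analytically on
$(\Delta,\ell)$.
\item[\rm(3)] All admissible $G^1$ data are matched by an LAC of slope $\alpha$ if and only if
$0\le\alpha\le1$. For any other slope, the LAC exists if and only if
\[
\left|\arg\Delta-\frac\Theta2\right|<
\left|\arg\int_0^\Theta\theta^{1/(\alpha-1)}e^{i\theta}\,d\theta-\frac\Theta2\right| .
\]
\end{enumerate}
\end{thm}

\begin{rem}{\rm
Theorems \ref{thm:main} and \ref{thm:existence} solve the convex $G^2$ Hermite problem. Let
$0<\arg\Delta<\Theta<\pi$, and prescribe arbitrary positive end curvatures. For every real $\alpha$,
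exactly one interpolant is a $G^3$ curve made of at most two qAC of slope $\alpha$ with opposite
constants $c$ and $-c$. For $0\le\alpha\le1$, exactly one interpolant is a perfect spline of at most
three LAC of slope $\alpha$. In this range of slopes, the experience with LAC splines reported in
\cite{IJKMS} is thereby confirmed for all convex data with $\Theta<\pi$.}
\end{rem}

The results above are confined to arcs without inflection points, on which the similarity curvature
is defined. Case (B) suggests that, for $\alpha\notin[0,1]$, Euler's problem outside $\Omega$ should
be posed in a larger class in which the curvature may vanish or diverge at the ends. It would also
be of interest to carry the comparison argument over to the discrete LAC and qAC of \cite{IJKMS}.

\end{document}
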